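# Cubulating hyperbolic mapping tori by regluing finite covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hagen and Wise that the hyperbolic mapping torus group of an irreducible train track map acts freely and cocompactly on a CAT(0) cube complex. The walls are made by cutting finite covers of the fibre along sparse sets of edges and regluing the pieces at different heights. For automorphisms, the argument needs neither train tracks nor irreducibility.

## 1. Introduction

**Theorem A** (Hagen–Wise [HW16]). *Let $\phi:V\to V$ be a $\pi_1$-injective train track map of a finite connected graph, with expanding edges and irreducible transition matrix. If the fundamental group $G$ of its mapping torus is hyperbolic, then $G$ acts freely and cocompactly on a CAT(0) cube complex.*

**Known proofs.** The paper [HW16] has 61 pages. It builds immersed walls, replaces them by approximations, and separates boundary points using a limiting $\mathbb R$-tree and a case analysis of geodesics. Hagen and Wise treated all hyperbolic groups $F\rtimes\mathbb Z$ in [HW15], using improved relative train tracks. Dahmani, Krishna and Mutanguha [DKM] reproved that result from a relative version of the same wall construction [DK] and theorems of Agol, Groves–Manning and Hsu–Wise. A recent preprint [O] treats all hyperbolic ascending HNN extensions of free groups, with the Hagen–Wise theorem as an input.

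**What is new.** We use none of these results. We construct different walls and prove the following, from which Theorem A is deduced in §5. Throughout, $F=\pi_1V$ and $\Phi=\phi_*$.

**Theorem B.** *A hyperbolic group $G$ acts freely and cocompactly on a CAT(0) cube complex in each of these cases:*

1. *$G=F\rtimes_\Phi\mathbb Z$ for an arbitrary automorphism $\Phi$.*
2. *$G$ is the mapping torus group of a surjective expanding immersion $\phi:V\to V$, and $\Phi(F)\cap g\Phi(F)g^{-1}$ is trivial or cyclic for all $g\in F\setminus\Phi(F)$.*

Case 1 also gives the main theorem of [HW15]. Three ideas shorten the proof.

- The walls add up to a multiple of the fibre, so every geodesic of unbounded height automatically crosses one.
- The segments that distort the fibre are only polynomially many, so very sparse cuts make the pieces quasiconvex.
- One cut at a distant level can protect many others from backtracking, which makes the reglued walls quasiconvex.

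Cutting and regluing a fibre, with the help of finite covers, comes from work on surface bundles [CLR, Ma, Du]. The tunnels of §4 are adapted from [HW16]. The leaves and ladders of §3 follow ideas in [BFH, Mi].

Besides elementary hyperbolic geometry, Theorem B uses four results.

- **Boundary criterion** [BW, Theorem 1.4]. Suppose any two distinct points of $\partial G$ lie in $H$-distinct components of $\partial G\setminus\partial H$ for some quasiconvex codimension-one subgroup $H$. Then $G$ acts properly and cocompactly on a CAT(0) cube complex.
- **Hall's theorem** [Ha]. Finitely generated subgroups of free groups are separable. Hence if $K_0\le F$ acts cocompactly on a subtree $S\subset\widetilde V$, then for every $r$ there is a finite-index subgroup $F'\supseteq K_0$ with $d(S,gS)>r$ for all $g\in F'\setminus K_0$.
- **The Lovász local lemma** [AS]. Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but $D$ others. If $ep(D+1)\le1$, then with positive probability none occurs.
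- **Flaring** [Ge; see also Br]. If $F\rtimes_\Phi\mathbb Z$ is hyperbolic, there is $M$ with $\max(|\Phi^M(g)|,|\Phi^{-M}(g)|)\ge3|g|$ for all $g\in F$.

Two algebraic results, needed only to reduce the non-surjective case to B(2), are stated in §5. We assume $F$ has rank at least 2, since rank 0 is trivial and rank 1 contradicts hyperbolicity.

## 2. Three lemmas

Let $\phi$ send each edge at constant speed over a nontrivial edge path. Let $\widetilde X$ be the universal cover of the mapping torus, with the metric $dt^2+|\phi(e)|^{2t}dx^2$ on each 2-cell $e\times[0,1]$. It is $\delta$-hyperbolic, and $(x|y)_o$ denotes the Gromov product.

The components of the preimage of $V$ are trees, called *sheets*. The height $h:\widetilde X\to\mathbb R$ is 1-Lipschitz, and its value on a sheet is that sheet's *level*. The vertical flow carries each sheet into a sheet one level higher. Points far apart in a sheet are far apart in $\widetilde X$, uniformly. We write $\nabla u$ for the coboundary of a function $u$ on vertices.

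### A criterion

A *wall* $(A,H)$ consists of a set $A$ of vertices and a quasiconvex subgroup $H$ that preserves $A$ and has finitely many orbits on its edge boundary $\partial A$. A bi-infinite quasigeodesic *crosses* the wall if one tail lies in $A$, the other lies outside $A$, and both diverge from $\partial A$. This depends only on its two ends.

A wall divides $\partial G\setminus\partial H$ into two $H$-invariant open sets, and $G$ is torsion-free. By the boundary criterion, it therefore suffices to show that every bi-infinite geodesic crosses a wall.

**Lemma 1.** *Every bi-infinite geodesic crosses a wall, provided that:*

(a) *there are finitely many walls $(A_i,H_i)$ and $m>0$ with $\sum_i\sum_{g\in G/H_i}\nabla1_{gA_i}=-m\nabla h$;*

(b) *every line in a sheet that is a quasigeodesic of $\widetilde X$ crosses a wall.*

*Proof.* Let $\gamma$ be a geodesic edge path. By (a), at least $m|h(x)-h(y)|$ of the sets $gA_i$ separate two given vertices $x,y$ of $\gamma$. Their boundaries are uniformly quasiconvex. So there is $r$ such that $\gamma$ crosses any one of them whose boundary misses the $r$-balls about $x$ and $y$. Only boundedly many boundaries meet these balls. Thus $\gamma$ crosses a wall if $h$ is unbounded on it.

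If $h$ is bounded on $\gamma$, flow $\gamma$ up into a single sheet. The resulting path stays a bounded distance from $\gamma$, so it is a quasigeodesic both in $\widetilde X$ and in the sheet. It lies near a line of the sheet, to which (b) applies. ∎

### Gluing

A *neck* is an oriented edge of a sheet, and its *type* is its image in $V$. The group $G$ acts freely and transitively on the necks of each type. In metric statements, a neck stands for its midpoint.

A *block* consists of a quasiconvex subgroup, a subset of $\widetilde X$ on which it acts cocompactly, and an invariant family of necks in that subset.

Take a finite list of blocks, with repetitions allowed. Match their orbits of necks in pairs of opposite types. This defines a graph of groups with trivial edge groups. For each component, the Bass–Serre tree $\mathcal T$ develops into $\widetilde X$: vertices become translates of blocks, and adjacent blocks share a neck with opposite orientations. The development is equivariant for a homomorphism from the fundamental group $\Pi$ of the component to $G$.

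**Lemma 2.** *Suppose $(y|y')_o\le c$ whenever $y,y'$ lie in two adjacent blocks with common neck $o$. Suppose also that distinct necks of each block are more than $R>8(c+\delta)$ apart. Then $\Pi$ embeds as a quasiconvex subgroup $H\le G$, and nonadjacent blocks are at least $R/2$ apart.*

*Proof.* Let $x_0,x_k$ lie in two blocks, and let $x_1,\dots,x_{k-1}$ be the necks between them. We claim $(x_0|x_{i+1})_{x_i}\le c+\delta$. This holds for $i=1$. If it holds for $i-1$, then $(x_0|x_{i-1})_{x_i}>R-c-\delta>c+\delta$, and hyperbolicity gives it for $i$. Hence
$$d(x_0,x_k)\ \ge\ \sum_{i=1}^k d(x_{i-1},x_i)-2(k-1)(c+\delta).\tag{1}$$
The right side is at least half the sum minus $2(c+\delta)$, and is at least $R/2$ when $k\ge3$. The block groups are undistorted, so $\Pi\to G$ is a quasi-isometric embedding. It is injective because $\Pi$ is torsion-free. ∎

Our blocks come in *systems*. A system consists of a group $K\le G$, a nonempty family $\mathcal W$ of sheets on whose union $K$ acts cocompactly, and finitely many $K$-orbits of blocks. The group of each block is its stabiliser in $K$. To glue a list of systems is to glue one block from each orbit of each system.

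In both applications, each block $B$ will carry an invariant 1-cochain $c_B$ with cocompact support, and each glued tree $\mathcal T$ will determine a set $A$, so that
$$\nabla 1_A=\sum_{B\in\mathcal T}c_B,\qquad\quad \sum_{B\text{ in a system}}c_B=-\sum_{T\in\mathcal W}[T].\tag{2}$$
Here $[T]$ is the indicator of the upward edges starting in $T$.

**Equations (2) imply Lemma 1(a).** Use the walls of all components of the gluing. The left side of (a) is then the sum of all $G$-translates of the listed cochains $c_B$, which does not depend on the matching. By the second equation it equals $-m\nabla h$, where $m$ is the total degree of the coverings $K\backslash\bigsqcup\mathcal W\to V$.

### Sparse cuts

In each application we define a $G$-invariant family of edge paths in sheets, called *leaf segments*. It is closed under taking subsegments and satisfies:

$(*)$ The ends of a leaf segment of length $N$ are at distance $O(\log(N+1))$ in $\widetilde X$.

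Consequently the number of leaf segments of length $N$ through a vertex is bounded by a polynomial in $N$. Also, a line that is a quasigeodesic of $\widetilde X$, such as a periodic line, contains no arbitrarily long leaf segments.

**Lemma 3.** *Let $K$ act cocompactly on an infinite subtree $S$ of a sheet, and fix $N_0,R,\eta>0$. There are a finite-index subgroup $K'\le K$ and a $K'$-invariant family $\Sigma$ of leaf segments of length $N_0$ in $S$ such that:*

- *distinct members of $\Sigma$ are more than $R$ apart in $S$;*
- *$\Sigma$ has at most $\eta[K:K']$ orbits;*
- *every sufficiently long leaf segment in $S$ contains a member of $\Sigma$.*

*Proof.* After increasing $R$, the second property follows from the first by counting vertices in disjoint balls.

Call a leaf segment of length $N_0$ *short*. Let $b$ bound the number of short segments within distance $R$ of a given one. For large $N$, choose $K'$ whose nontrivial elements move every vertex more than $10(N+R+N_0)$. Mark each $K'$-orbit of short segments independently with probability $1/2$. Put $\sigma$ in $\Sigma$ if it is marked and no other short segment within distance $R$ is marked. This has probability at least $2^{-b}$.

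A leaf segment of length $N$ contains linearly many short segments for which these events are independent. So the probability that it contains no member of $\Sigma$ is exponentially small in $N$. There is one such bad event for each $K'$-orbit of leaf segments of length $N$, and each shares variables with only polynomially many others. For large $N$ the local lemma applies. ∎

## 3. Automorphisms

We prove Theorem B(1). Take $V$ to be a rose with $r$ petals, and identify the vertex $zt^n$ of $\widetilde X$ with $(z,n)\in F\times\mathbb Z$. The sheets become trees $T_n$, with metrics $d_n$, on the common vertex set $F=G/\langle t\rangle$. They have the same compactification $F\cup\partial F$, so a line can be realised at every level.

A *cut* is an edge of some $T_n$. It divides $F$ into two *half-trees*. Each half-tree has finite edge boundary at every level, and has clopen closure.

### Leaves

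For nonempty $P,Q\subset F$, let $[P]_n$ be the convex hull of $P$ in $T_n$, and put $\operatorname{gap}_n(P,Q)=d_n([P]_n,[Q]_n)$. When this is positive, the segment realising it is the *bridge*.

The identity $T_n\to T_{n'}$ is uniformly bi-Lipschitz for $|n-n'|\le M$. It therefore preserves geodesics, hulls and nearest-point projections up to bounded error. This has two consequences.

First, levelwise projection is a uniformly coarsely Lipschitz retraction onto the *ladder* $\bigcup_n[P]_n\times\{n\}$. So ladders are quasiconvex. An end of a bridge is the projection of any point of the other set, so corresponding ends of bridges at levels $n,n'$ are $O(|n-n'|)$ apart.

Second, if $[p,q]$ is the bridge at level $n$, then $\operatorname{gap}_{n'}\ge d_{n'}(p,q)-O(1)$ for $|n-n'|\le M$. By flaring, there is an integer $C\ge2$ such that
$$\operatorname{gap}_n\ge C\quad\Longrightarrow\quad\max(\operatorname{gap}_{n+M},\operatorname{gap}_{n-M})\ge2\operatorname{gap}_n.\tag{3}$$
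Once a gap of size at least $C$ doubles in one direction, (3) forces it to keep doubling in that direction. In particular, a gap that tends to infinity does so exponentially.

The *sides* of a segment $\sigma\subset T_n$ are the two half-trees that project to its endpoints. For a sign $s$, say that $\sigma$ *expands in direction $s$* if the gap between its sides tends to infinity as the level tends to $s\infty$. Any segment containing $\sigma$ then does so too. By (3), every segment of length $C$ expands in some direction.

An *$s$-leaf* is a line with no subsegment that expands in direction $-s$. This does not depend on the level at which the line is realised. The $s$-leaves form a closed $G$-invariant set. *Leaf segments* are subsegments of leaves.

**Lemma 4.**

1. *An $s$-leaf segment of length at least $C$ expands in direction $s$, and so lies in no $(-s)$-leaf.*
2. *Leaf segments satisfy $(*)$.*
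3. *If $\sigma$ expands in both directions and has sides $P,Q$, then all geodesics from $P\times\mathbb Z$ to $Q\times\mathbb Z$ meet one bounded set. Every line that is not a leaf contains such a segment.*
4. *A finitely generated $K\le F$ is quasiconvex in $G$ if no leaf has both ends in $\partial K$.*
5. *Let $\ell\subset T_0$ be a line that is a quasigeodesic of $\widetilde X$. For large $n$, every segment of length $2C$ of $\ell$ at level $sn$ is an $s$-leaf segment.*

*Proof.* Part 1 is immediate.

For part 2, take a $+$leaf segment of length $N$. By (3), as long as the gap between its sides stays at least $C$, it halves with each descent of $M$ levels. After $O(\log N)$ levels we reach a bridge of bounded length, and its ends have moved $O(\log N)$. The other sign is symmetric.

For part 3, the ladders of $P$ and $Q$ come within any given distance of each other at only finitely many levels, and in a bounded set at each level. Being quasiconvex, they have disjoint limit sets. This gives the first claim, and the second follows from the definition of a leaf.

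For part 4, compactness gives $N$ such that every segment of length $N$ in the minimal subtree of $K$ expands in both directions. By part 3, every long segment of that subtree lies uniformly close to the $\widetilde X$-geodesic joining its ends. Counting vertices bounds its length linearly by that of the geodesic.

If part 5 fails for $s=+$, then translates of $\ell$ from higher and higher levels converge to a line that is not a $+$leaf. So one fixed downward-expanding segment has translates in $\ell$ at arbitrarily high levels $n$. The corresponding bridges at level 0 lie in $\ell$. Their lengths are exponential in $n$, while their ends are $O(n)$ apart, a contradiction. ∎

### Shields

**Lemma 5.** *For each half-tree $U$ there are finitely many disjoint half-trees $Y_i\subset U$, missing the cut of $U$, together with half-trees $N_i\subset Y_i$ and signs $s_i$, such that:*

1. *$Y_i^c$ and $N_i$ are the sides of an $s_i$-leaf segment of length $C$;*
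2. *if an $s$-leaf segment of length $2C$ begins by crossing the cut into $U$, then its far side lies in some $N_i$ with $s_i=s$.*

*Proof.* Let $Q_1,\dots,Q_j$ be the far sides of the $s$-leaf segments in part 2. Let $Y^s$ be the union of the far sides of their initial subsegments of length $C$. By Lemma 4(1), $Y^+\cap Y^-=\emptyset$, and the bridges at level $sn$ from $(Y^s)^c$ to $Q_1,\dots,Q_j$ become arbitrarily long as $n\to\infty$.

Parametrise these bridges by distance from the hull of $(Y^s)^c$. Any two separate at most once. So for large $n$ there is a parameter interval of length $C$ on which any two are equal or disjoint. Define $Y_i^c,N_i$ to be the sides of the distinct segments so obtained. Each segment lies on an $s$-leaf running from $U^c$ to one of $Q_1,\dots,Q_j$. ∎

Choose these sets once for each type, and extend the choice $G$-equivariantly. Put $U^\circ=U\setminus\bigcup N_i$. No leaf joins $U^c$ to $U^\circ$. By Lemma 4(3) and compactness, these two sets, placed at any fixed level, have disjoint limit sets in $\partial G$.

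Say that a cut *sees* $P\subset F$ if it shares a vertex with a cut of the same level that has a half-tree contained in $P$. Every half-tree contains a uniformly quasigeodesic periodic line near its cut. Hence the cuts that see $P$ accumulate only on the limit set of $P$. We obtain a constant $c$ such that, for every half-tree $U$ with cut $o$,
$$(y|y')_o\le c\quad\text{whenever $y$ sees $U^c$ and $y'$ sees $U^\circ$.}\tag{4}$$
Fix $R>8(c+\delta)$.

### Cut systems

Two cuts are *compatible* if they are more than $R$ apart and a half-tree of one is properly contained in a half-tree of the other. A cut is compatible with all but finitely many cuts of any given level.

A *cut system* is a family of pairwise compatible cuts that consists of finitely many orbits of a finite-index subgroup $K\le F$, and such that the ends of every leaf are separated by one of the cuts.

Only finitely many of its cuts separate two points of $F$, so they are the edges of a dual tree. Call the vertices of that tree *pieces*. The necks of a piece are its adjacent cuts, oriented outwards. Their outward half-trees are disjoint, and the complement of their union is the *region* of the piece.

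The stabiliser of a piece is finitely generated, and has finitely many orbits on the necks and on the region. Any one of its orbits in $F$ meets an outward half-tree at most once, so no cut separates its boundary. By Lemma 4(4), it is quasiconvex. Thus each piece, with its set of necks, is a block. These blocks form a system with $\mathcal W=\{T_0\}$, and we assign them level 0.

Let $o$ be a neck of a piece that lies on the side $U$ of $o$. Call $o$ *shielded* if, for each $i$, the piece has a neck $o_i$ with these properties:

- $o_i$ lies on a bridge from $Y_i^c$ to $N_i$, more than $2C$ from its ends;
- $o_i$ is higher than $o$ if $s_i=+$, and lower if $s_i=-$.

In that case every neck of the piece other than $o$ sees $U^\circ$. For $o_i$, use a side branch of the bridge, which lies in $Y_i\setminus N_i$. The outward half-tree of any other neck misses $U^c$ and all the $N_i$.

By (4), **Lemma 2 applies to every matching in which each pair contains a shielded neck.** We therefore need systems in which most necks are shielded.

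**Lemma 6.** *Let $K_0\le F$ be finitely generated. Let $\mathcal C_0\neq\emptyset$ and $\mathcal D_0$ be disjoint finite unions of $K_0$-orbits of cuts. Suppose that each cut of $\mathcal C_0$ is compatible with every other cut of $\mathcal C_0\cup\mathcal D_0$, and that $\mathcal D_0$ separates the points of $\partial K_0$.*

*Given $\eta>0$, there are finite-index subgroups $K\le F'\le F$ with $K_0\le F'$, and a cut system*
$$E\ \sqcup\bigsqcup_{g\in F'/K_0}g\mathcal C_0$$
*with group $K$, such that $E$ has at most $\eta[F':K]$ orbits. Any cut of the system lying between two cuts of $g\mathcal C_0$ belongs to $g(\mathcal C_0\cup\mathcal D_0)$.*

*Proof.* Choose a $K_0$-cocompact subtree $S\subset T_0$ containing every edge whose endpoints are separated by a cut of $\mathcal C_0\cup\mathcal D_0$. For large $\rho$, Hall's theorem gives $F'$ such that the trees $gS$, for $g\in F'/K_0$, are more than $2\rho+4$ apart.

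Call a cut *eligible* if it belongs to $F'\mathcal D_0$, or is an edge of $T_0$ at distance at least $\rho$ from $F'S$. Each component of $T_0\setminus gS$ lies on one side of every cut of $g(\mathcal C_0\cup\mathcal D_0)$. Hence the cuts of $F'\mathcal C_0$ are compatible with each other and with all eligible cuts. Moreover, among all these cuts only those of $g(\mathcal C_0\cup\mathcal D_0)$ separate points of $gS$. This will give the last assertion.

A line either contains an eligible edge of $T_0$, or stays near one $gS$ and has both ends in $g\partial K_0$. In either case an eligible cut separates its ends. By compactness, there is $N_0$ such that the sides of every segment of length $N_0$ in $T_0$ are separated by an eligible cut. Choose such cuts $F'$-equivariantly.

Apply Lemma 3 to $F'$ acting on $T_0$, and let $E$ consist of the cuts chosen for the members of $\Sigma$. If $\Sigma$ is sparse enough, they are pairwise compatible. ∎

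**Lemma 7.** *For every petal $e$ and every $k\geq1$, there is a cut system with a distinguished invariant family of level-0 cuts of type $e$. These are shielded on both sides, and they have at least $k$ times as many orbits as all the other cuts together.*

*Proof.* We build the input for Lemma 6 by ping-pong.

**Models.** Take $4rk$ formal copies of a level-0 cut $o$ of type $e$. Take also $2r$ *hubs*: one cut of each unoriented type at each of the levels $\pm L$, with $L>R+2$ to be chosen. Call the copies and the hubs *models*.

A *link* $\lambda$ consists of a copy of $o$, one of its two half-trees, and one of the triples $(Y_\lambda,N_\lambda,s_\lambda)$ that Lemma 5 gives for that half-tree. Let $J_\lambda$ be the bridge from $Y_\lambda^c$ to $N_\lambda$ at level $s_\lambda L$. It is a leaf segment whose length tends to infinity with $L$.

We will choose an edge $e_\lambda$ of $J_\lambda$. Let $g_\lambda\in F$ carry it to the hub of its level and type. Let $f_\lambda$ be the edge of $J_\lambda$ that lies $R_2$ steps before $e_\lambda$, and let $D_\lambda\supset Y_\lambda^c$ be the half-tree behind $f_\lambda$. Given a large $R_1$, we claim that the choices can be made so that distinct links to the same hub satisfy
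$$g_\lambda D_\lambda\cap g_\mu D_\mu=\emptyset,\qquad d_0(g_\lambda o,g_\mu o)>R_1.\tag{5}$$

Let $q$ be the number of links. Let $b$ be the number of $g\in F$ with $d_0(o,go)\le R_1$, and put $w=q(b+1)$. By $(*)$, there is $R_2>R_1$ such that no leaf segment of length $R_2$ spells a word with period at most $w$. Choose $L$ so that all the bridges are much longer than $R_2+w+C$.

Take $w$ consecutive edges in the middle of $J_\lambda$ as candidates for $e_\lambda$. The words of length $R_2+1$ ending at these candidates are distinct. Two links to the same hub with distinct words satisfy the first condition of (5). Choosing links one at a time, each earlier link excludes at most $b+1$ candidates. This proves the claim.

**Ping-pong.** Call $D_\lambda^c\subset Y_\lambda$ a *dock* of the copy, and $g_\lambda D_\lambda$ a dock of the hub. The docks of any one model are disjoint, and each is properly contained in a half-tree of the model's cut.

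Consider the finite graph whose vertices are the models and whose edges are the links. Choose a component containing at least $2k$ times as many copies as hubs. Develop its universal cover using the elements $g_\lambda$. This gives a tree of $F$-translates of models in which neighbours have complementary docks. Let $K_0\le F$ be the image of the fundamental group. Let $\mathcal C_0$ consist of the translated model cuts, and $\mathcal D_0$ of the translated cuts $f_\lambda$.

By induction along the tree, every cut beyond a dock has a half-tree inside that dock. So the cuts are nested as Lemma 6 requires, and the fundamental group injects. The orbit of an endpoint of $o$, which lies in no dock of its model, shows that $\mathcal D_0$ separates the points of $\partial K_0$.

It remains to check distances. Cuts at different levels are more than $R$ apart. A hub is at least $R_2-1$ edges from every other cut of its level, because its docks are.

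Finally, consider two distinct translated copies of $o$. Suppose the path from the first to the second begins with the links $\lambda,\mu$, and translate so that the first copy is $g_\lambda o$. The second has a half-tree in $g_\mu Y_\mu^c$. By (5), this set misses $g_\lambda o$. Its edge boundary in $T_0$ lies within a fixed distance of $g_\mu o$. So the two copies are at least $R_1-O(1)$ apart in $T_0$. For large $R_1$, all the required distances exceed $R$.

**Closing up.** Apply Lemma 6 with $\eta=1/(2k)$, and distinguish the translates of the copies of $o$. The only cut that can lie between such a copy and its $e_\lambda$ is $f_\lambda$. So one of $e_\lambda,f_\lambda$ is a neck of the adjacent piece, and the copy is shielded on both sides. The count of orbits follows from the choice of component and of $\eta$. ∎

### The walls

Let $\ell\subset T_0$ be a line that is a quasigeodesic of $\widetilde X$. Such lines exist, for instance periodic ones.

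By Lemma 4(5), choose cuts $o_\pm$ on $\ell$ at levels $\pm n$, pointing towards its two ends, such that $o_\pm$ begins a $\pm$leaf segment of $\ell$ of length $2C$. Let $Q_\pm$ be the far sides of these segments. Taking the cuts far out makes them compatible, with disjoint forward half-trees. Lemma 6, with $K_0=1$ and $\mathcal C_0=\{o_+,o_-\}$, gives a system in which they are necks of one piece.

Add copies of the systems of Lemma 7, with $k=2r$, so that every petal has the same large number $a$ of distinguished orbits. Call all other cuts *plain*. They form at most $a/2+O(1)\le a$ orbits. Each orbit of cuts gives two orbits of necks, of opposite types. So we can match every plain neck with a distinguished neck, and match the remaining distinguished necks with each other. Lemma 2 applies.

Let $\mathcal T$ be a resulting tree, with group $H$. A point $z\in F$ directs each edge of $\mathcal T$ towards the half-tree containing $z$, and each vertex has at most one outgoing edge. So the arrows lead to a single vertex or a single end.

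If they lead to a vertex, let $\theta(z)$ be the level of that block. If they lead to an end, the necks along a ray all separate $z$ from one fixed point, so only finitely many have any given level. Consecutive levels differ boundedly, so they tend to $+\infty$ or $-\infty$. Let $\theta(z)$ be this limit. The set
$$A=\{(z,n):n\le\theta(z)\}$$
is $H$-invariant.

For a block $B$ of level $b$, define $c_B$ as follows. On the upward edge from $(z,n)$, it is $-1$ if $n=b$ and $z$ lies in the region of $B$, and is 0 otherwise. On an edge from $(z,n)$ to $(z',n)$, it is
$$\sum_U\bigl(1_U(z')-1_U(z)\bigr)\bigl(1_{n\le \operatorname{level}(U)}-1_{n\le b}\bigr),$$
where $U$ runs over the outward half-trees of $B$. The support of $c_B$ is cocompact.

Telescoping along the path in $\mathcal T$ between the destinations of $z$ and $z'$ gives the first equation of (2). Within a system, the two terms from each cut cancel and the regions partition $F$, which gives the second. So $(A,H)$ is a wall, and Lemma 1(a) holds.

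Now take the tree containing the piece with necks $o_\pm$. The neck $o_+$ is plain, so it is shielded in the next block. By Lemma 5(2), $Q_+$ lies in some $N_i$ with $s_i=+$. The corresponding neck $o_i$ is higher and plain, and it again begins a $+$leaf segment of length $2C$ whose far side contains $Q_+$. Repeating this shows that $\theta=+\infty$ on $Q_+$. Likewise $\theta=-\infty$ on $Q_-$.

The two tails of $\ell$ go arbitrarily deep into $Q_+\times\mathbb Z$ and $Q_-\times\mathbb Z$. Thus $\ell$ crosses the wall, and Lemma 1 proves Theorem B(1). ∎

## 4. Immersions

We prove Theorem B(2). The flow now embeds each sheet in the next, its *parent*. Lengths do not decrease on passing to the parent, and they at least double after a bounded number of steps.

Let $\mathbb T$ be the direct limit of the sheets, and let $\zeta:\widetilde X\to\mathbb T$ collapse the flow lines. Whenever we intersect sheets, we regard them as subtrees of $\mathbb T$. The sheets are the vertices of the Bass–Serre tree, and each fibre $\zeta^{-1}(q)$ maps isometrically onto a subtree of it. Let $D(T)\subset\widetilde X$ consist of the sheet $T$ and everything that flows into it.

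A *leaf segment* of $T$ is an edge path of $T$ contained in a single edge of a descendant of $T$. Descending $O(\log N)$ levels proves $(*)$.

For a closed subtree $Q$ of a sheet, let $\operatorname{pr}_Q(y)$ be the point of $Q$ nearest to $\zeta(y)$ in $\mathbb T$.

**Lemma 8.** *There are constants $c_1,n_0$ such that the following hold for every sheet $T$.*

1. *If $T'$ is incomparable with $T$, then $T\cap T'$ is compact or lies within bounded distance of a periodic line that it contains. If $T'$ is also at least $n_0$ levels lower, then $T\cap T'$ has diameter at most $2c_1$ in $T$.*
2. *For a closed subtree $Q\subset T$, the point $\operatorname{pr}_Q(y)$ is a nearest point of $Q$ to $y$ in $\widetilde X$.*
3. *$D(T)$ is uniformly quasiconvex. A closed subtree $Q\subset T$ whose leaf segments have bounded length is undistorted in $\widetilde X$.*

*Proof.* The intersection of two sheets is acted on cocompactly by the intersection of their stabilisers. For distinct siblings, and hence for incomparable sheets, that group is trivial or cyclic by hypothesis. This gives the first claim.

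There are finitely many orbits of intersecting pairs of siblings. So a single constant $c_1$ bounds the lengths of the parent's leaf segments in these intersections. If $T,T'$ are incomparable, each edge of $T'$ therefore meets $T$ in length at most $c_1$, measured in their lowest common ancestor. When $T'$ is deep enough, its edges are longer than this. Any arc of $T\cap T'$ then lies in at most two edges of $T'$, which proves part 1.

Every path from $y$ to $Q$ meets the $\zeta$-fibre of $\operatorname{pr}_Q(y)$. From the meeting point, the path inside that fibre to $\operatorname{pr}_Q(y)$ realises the Bass–Serre distance to $T$. This proves part 2.

An edge of any sheet outside $D(T)$ has bounded projection to $T$, by the above. So the identity on $D(T)$, extended by $\operatorname{pr}_T$, is a coarsely Lipschitz retraction. If the leaf segments of $Q$ are bounded, then edges of sheets in $D(T)$ also have bounded projection to $Q$. So $\operatorname{pr}_Q$ is a coarsely Lipschitz retraction too. ∎

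The next lemma closes up finitely many sheets at once.

**Lemma 9.** *Let $T_1,\dots,T_s$ be distinct sheets in $D(T)$, of the same level, that contain a point $p$. Let $\rho>0$, and measure distances in $T$. There is a subgroup $K$ of the stabiliser of $T$ such that the union $S$ of the family $\mathcal W=K\{T_1,\dots,T_s\}$ is a $K$-cocompact tree, and:*

1. *the $\rho$-ball about $p$ meets no other sheet of $\mathcal W$ and no other point of $Kp$;*
2. *any two intersecting sheets of $\mathcal W$ share a point of $Kp$;*
3. *every sufficiently long leaf segment in $S$ contains a **lonely** edge: an edge of a sheet of $\mathcal W$ that is more than $\rho$ from $Kp$ and from all other sheets of $\mathcal W$.*

*Proof.* First we close up the overlaps. Let $\ell_1,\dots,\ell_q$ be the periodic lines in the pairwise intersections. Choose a translation $z_j$ along $\ell_j$ that preserves every $T_i$ containing $\ell_j$. The other sheets $T_i$ meet $\ell_j$ in compact sets.

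After passing to high powers, choose disjoint half-trees $Z_j^\pm$ of $T$ about the ends of $\ell_j$, such that $z_j$ maps the complement of $Z_j^-$ onto $Z_j^+$. Take them far from $p$ and meeting only those $T_i$ that contain $\ell_j$. Then $J=\langle z_1,\dots,z_q\rangle$ is a Schottky group with fundamental domain $\Omega=T\setminus\bigcup Z_j^\pm$.

A sheet $T_i$ that leaves $\Omega$ through $Z_j^\pm$ is $z_j$-invariant. So the only $J$-translate of $T_i$ that meets $g\Omega$, for $g\in J$, is $gT_i$. This gives properties 1 and 2 for $J$.

Let $\Theta$ be the union of the $J$-translates of the hull of $\{p\}\cup\bigcup\ell_j$. It is a $J$-cocompact tree. Its intersection with $\Omega$ is a fixed finite tree with long arms along the $\ell_j$. We take the arms longer than any leaf segment in these lines. Then the leaf segments in $\Theta$ have bounded length.

Let $\Theta'$ be a bounded neighbourhood of $\Theta$ that contains $Jp$ and all overlaps of distinct sheets of $J\{T_i\}$ deep in its interior. Its leaf segments also have bounded length.

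Now we close up the sheets separately. The image of $T_i\cap\Theta'$ in $J\backslash\Theta'$ is its quotient by the stabiliser of $T_i$ in $J$. By Hall's theorem, this finite graph embeds in the quotient $C_i$ of $T_i$ by a finite-index subgroup of its stabiliser. Attach each $C_i$ along this graph to
$$\Delta_0=J\backslash\Bigl(\Theta'\cap\bigcup_iJT_i\Bigr).$$
The resulting finite graph $\Delta$ immerses in $V$, since no two sheets leave $\Theta'$ by the same edge.

Put $K=\pi_1\Delta$ and $S=\widetilde\Delta\subset T$. Distinct sheets of $\mathcal W$ meet only over $\Delta_0$, so properties 1 and 2 persist. The middle of a long leaf segment must leave the preimage of $\Delta_0$, and there it contains a lonely edge. ∎

### The blocks

Choose a sheet $T$, a non-vertex point $p\in T$, and $L\ge1$. Among the descendants $L$ levels below $T$ that contain $p$, choose a proper subset, possibly empty, and call its members *ports*. Let $T_1,\dots,T_s$ be the descendants $L+n_0$ levels below $T$ that contain $p$ and lie below no port. Since $\phi$ is surjective, $s\ge1$.

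The *tunnel* $\tau\subset\zeta^{-1}(p)$ is the union of the flow segments that run up to $T$ from height $\frac12$ above each $T_i$ and from the parent of each port.

Apply Lemma 9 with $\rho$ large. Lemma 3 then gives a finite-index subgroup $K'\le K$ and an arbitrarily sparse $K'$-invariant set $E$ of lonely edges, such that every long leaf segment in $S$ contains one. We arrange that $E$ has no more $K'$-orbits than $Kp$ has.

Cut $S$ at $Kp$ and at the midpoints of $E$. For the closure $P$ of each component, form a graph $B\subset\widetilde X$ from:

- a *flat* copy of $P\cap T'$ at height $\frac12$ above $T'$, for each $T'\in\mathcal W$;
- the tunnel $g\tau$, for each $gp\in P$ with $g\in K$.

This graph is connected by Lemma 9(2). The stabiliser of $P$ in $K'$ acts cocompactly on it and is quasiconvex by Lemma 8(3).

The *plain necks* of $B$ are the edges of $E$ at the boundary of $P$ and the edges of $T$ containing the points $gp\in P$. They are oriented away from $P$. The *port necks* are the edges containing $gp$ in the ports of $g\tau$, oriented towards $P$.

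Delete from $B$ its part in the open 2-cell above each neck. This leaves one loose end on the boundary of each such cell. Apart from these loose ends, $B$ is a *track*: wherever it crosses an edge of $\widetilde X$, it continues once into every adjacent 2-cell. Its *lower side* is below the flats, and on the side of each tunnel away from $P$. Let $c_B$ count signed crossings, with value $-1$ for an edge leaving the lower side.

With the midpoints of their necks adjoined for metric purposes, these graphs form a system of blocks. Each tunnel occurs twice, with opposite lower sides, so the second equation of (2) holds.

### The gluing

We match plain necks with port necks. Let $o$ be a port neck of $B$, lying in the sheet $T'$, and let $B'$ be the block glued there.

By Lemmas 8(1) and 9(1), the tree $S$ of $B$ meets $T'$ only within $2c_1+1$ of $o$. So $B$ projects to $T'$ within $2c_1+1$ of $o$. It also misses $D(T')$ and the open strip between $T'$ and its parent.

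If $o$ is the top of a tunnel of $B'$, then $B'\subset D(T')$. If $o$ is lonely, then each point of $B'$ either lies in the flat above $T'$, or lies outside $D(T')$ and projects far from $o$.

In both cases the graphs $B,B'$ are disjoint. By Lemma 8(2) and (3), every geodesic between them passes uniformly close to $o$. This gives a constant $c$ for Lemma 2 that is independent of $L$ and of the ports, provided $\rho$ is large.

Fix any sufficiently large $R$. For a system, let $\nu\in\mathbb Z^{\operatorname{Edges}(V)}$ record, for each type, the number of orbits of port necks minus the number of orbits of plain necks. The two orientations of an edge give the same number. For each edge $e$ of $V$, there are systems with necks more than $R$ apart whose vectors $\nu$ point arbitrarily close to $e$, and others whose vectors point arbitrarily close to $-e$:

- **Direction $e$.** For large $L$, the path $\phi^L(e)$ crosses some edge many times. Let $p$ be the midpoint of a lift of that edge. Then many descendants at depth $L$ contain $p$ in an edge of type $e$. By bounded geometry, we can choose any prescribed number $k$ of them as ports, with their necks more than $R$ apart. There are at most two orbits of plain necks for every $k$ orbits of port necks.
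- **Direction $-e$.** Apply Lemma 9 to the single sheet $T_1=T$, with $p$ the midpoint of an edge of type $e$. Use flats only, treat the points of $Kp$ like the lonely cuts, and make $E$ much sparser than $Kp$.

No nonzero linear functional is nonnegative on all these vectors, so they generate $\mathbb Q^{\operatorname{Edges}(V)}$ as a cone. Hence any system with necks more than $R$ apart belongs to a finite list of such systems with total vector zero. Match the plain necks of this list with its port necks, and apply Lemma 2.

At each neck, join the two loose ends by an arc in its 2-cell. Adjacent blocks are disjoint and nonadjacent blocks are far apart. So each tree $\mathcal T$ gives a connected embedded track $W$, and the lower sides agree along the new arcs.

Since $\widetilde X$ is simply connected, signed crossing with $W$ is the coboundary of a function. Since $W$ is connected, this function is constant along each side of $W$, and so takes just two values. Let $A$ be the set of vertices on the lower side. Then $(A,H)$ is a wall and (2) holds. This proves Lemma 1(a).

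For Lemma 1(b), let $\ell$ be a line in a sheet that is a quasigeodesic of $\widetilde X$. Choose $x\in\ell$ such that $p=\zeta(x)$ is a vertex of no sheet. Sufficiently deep sheets meet $\ell$ in uniformly bounded length. For descendants of the sheet of $\ell$ this follows from $(*)$, and for the others from Lemma 8(1).

Build a system from a tunnel through $x$ with no ports, extending more than $R+2$ levels above and below $x$. Let $B$ be a block containing this tunnel. By Lemma 9(1), $B$ meets $\ell$ only at $x$, transversally, and projects to $\ell$ within a distance of $x$ that is independent of $R$. So the Gromov products at $x$ between $\ell$ and $B$ are bounded independently of $R$. Enlarge $c$ to this bound before choosing $R$.

Include $B$ in a track $W$ as above. The necks of $B$ are more than $R$ from $x$. So (1) applies to a chain that starts on $\ell$, passes through $x$, and continues through successive necks to a point of $W$. It shows that $\ell$ meets $W$ only at $x$ and that both tails diverge from $W$. Thus $\ell$ crosses the wall, and Lemma 1 proves Theorem B(2). ∎

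## 5. Proof of Theorem A

If $\Phi$ is surjective, apply Theorem B(1). Otherwise we reduce to B(2), using two results.

- **Mutanguha** [Mu, Theorem 4.5]. For an injective, non-surjective endomorphism $\Phi$ of $F$, there is a nontrivial minimal simplicial $F$-tree $T^*$ with trivial edge stabilisers and a $\Phi$-equivariant expanding immersion $T^*\to T^*$.
- **Bagherzadeh** [Ba]. In a one-relator group, let $Q$ be generated by a subset of the generators that omits a letter of the cyclically reduced relator. Then $Q\cap gQg^{-1}$ is trivial or cyclic for every $g\notin Q$.

**The action on $T^*$ is free.** Suppose $b\ne1$ is elliptic. Then every $\Phi^n(b)$ is elliptic. So the corresponding immersed loops in $V$ all lift to one finite graph $V_*$, the union of the cores of the covers given by the vertex groups of $T^*$.

The lengths of these loops are unbounded, since a periodic conjugacy class would give $\mathbb Z^2\le G$. Their numbers of illegal turns do not increase, so they contain arbitrarily long legal segments. By expansion and bounded cancellation, the iterates of a middle edge of a sufficiently long legal segment are never cancelled. By irreducibility, every path $\phi^n(e)$ is therefore a subpath of one of these loops, and lifts to $V_*$.

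An equivariant Lipschitz map $\widetilde V\to T^*$ sends the lifts of such paths to sets of uniformly bounded diameter. Hence, for each $g\in F$, the translation length of $\Phi^n(g)$ in $T^*$ is bounded. For $g$ hyperbolic in $T^*$, this contradicts expansion.

We may therefore replace $\phi$ by an expanding immersion of the core graph $F\backslash T^*$, which we again call $V$.

**Minimising the rank.** Suppose $\Phi(F)\le F'\le F$ with $F'$ of smaller rank. Then $\phi$ factors by immersions through the core $V'$ of the corresponding cover. The composite $V'\to V\to V'$ is an expanding immersion with the same mapping torus group.

Repeating this, we may assume that every subgroup of $F$ containing $Q=\Phi(F)$ has rank at least $r=\operatorname{rank}F$. In particular $\phi$ is surjective, since a proper connected subgraph of a core graph has smaller rank.

Let $g\in F\setminus Q$ with $Q\cap gQg^{-1}\ne1$. The surjection $Q*\langle x\rangle\to\langle Q,g\rangle$ sending $x$ to $g$ is not injective, so its target is free of rank exactly $r$. By Nielsen reduction, its kernel is normally generated by one element. After cyclic reduction that element involves $x$, because $Q$ injects. By Bagherzadeh's theorem, $Q\cap gQg^{-1}$ is cyclic. Theorem B(2) now applies. ∎

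**Remark.** There is a reason for not reusing the walls of [HW16]. There the fibre itself is cut, at a "bust" in each edge and at the $\phi^L$-preimages of the busts. For large $L$, the arc between consecutive preimages that contains a bust has the same image in the universal cover as other such arcs containing no bust. Those arcs, with the tunnels at their ends, appear to join the two sides of the bust within one wall. I could not reconcile this with the claim in [HW16, §4.2] that distinct tunnels of a wall are disjoint. Nothing above depends on this point.
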